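\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\p}[1]{\mathbf{P}\{#1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title{The tails of the longest minimum-weight path in a complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential weights, and let $H_n$ be the largest number of edges in a minimum-weight path. Addario-Berry, Broutin and Lugosi showed that $H_n$ is about $3.5911\log n$. We determine $\log\p{H_n<k}$ up to an absolute constant factor for all $k$ between $300\log^*n$ and $n-1$. There is a phase transition at $k\approx\beta\log n$, where $\beta\approx3.181$ solves $\beta\log\beta-\beta=1/2$. Above it, a Poisson approximation gives the right exponent, down to probabilities $\exp(-o(\sqrt n))$. Below it, that approximation fails, and the right order is attained by building a hub.
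\end{abstract}

\section{Introduction}

Let the edges of $K_n$ carry independent exponential weights of mean $n$. For a path $P$, write $|P|$ for its number of edges and $w(P)$ for its weight. Call $P$ a \emph{geodesic} if no path with the same ends is lighter. Almost surely any two vertices are joined by exactly one geodesic. We study
\[
H_n=\max\{|P|:P\text{ is a geodesic}\}.
\]

The geodesics leaving a fixed vertex form a random recursive tree, whose height is $(e+o(1))\log n$ in probability \cite{dev,pit}. Janson \cite{jan99} proved that the largest weight of a geodesic is $(3+o(1))\log n$ in probability, and asked about the corresponding constant for $H_n$. Addario-Berry, Broutin and Lugosi \cite{abl} showed that, with high probability,
\begin{equation}\label{eq:abl}
\alpha^\star\log n-O(\log\log n)\le H_n\le\alpha^\star\log n+\omega(n)
\end{equation}
whenever $\omega(n)\to\infty$, where $\alpha^\star\approx3.5911$ solves $\alpha\log\alpha-\alpha=1$. Later, Amini and Peres \cite{ap} found the first-order analogue for random regular graphs, and Bhamidi and van der Hofstad \cite{bh} found the limit law of the largest weight. Chen and Ma \cite{cm} obtained large deviations for the height of a single recursive tree. We know of no published improvement of (\ref{eq:abl}).

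Here we estimate the distribution function of $H_n$, in the centre and in both tails. Two quantities govern it. The first is the expected number of geodesics with $k$ edges,
\begin{equation}\label{eq:mu}
\mu=\mu_{n,k}=\frac n2\sum_{1\le a_1<\dots<a_k<n}\frac1{a_1\cdots a_k}\le\frac{n(1+\log n)^k}{k!}.
\end{equation}
The sum is a Stirling number divided by $(n-1)!$. By \cite{hwang}, uniformly for $k=O(\log n)$,
\begin{equation}\label{eq:hwang}
\mu\sim\frac{n(\log n)^k}{2\,k!\,\Gamma(1+k/\log n)}.
\end{equation}
For the second, let $\beta\approx3.181$ solve $\beta\log\beta-\beta=1/2$, and put
\[
\kappa=\kappa_{n,k}=n\,e^{-k/(2\beta)}\,k^{-1/(4\beta+2)}.
\]
As usual, $\log^*n$ is the number of logarithms needed to bring $n$ down to at most $1$.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all large $n$ and all integers $k$ with $300\log^*n\le k\le n-1$,
\[
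\exp(-C\min\{\mu,\kappa\})\le\p{H_n<k}\le\exp(-c\min\{\mu,\kappa\}).
\]
\end{thm}

The range is optimal up to the constant $300$: the statement is false for $k\le\frac12\log^*n$ (Section~\ref{sec:concl}). When $\mu\le1$, the theorem says that $\p{H_n\ge k}$ has order $\mu$. It also closes the gap in (\ref{eq:abl}) and gives the lower-tail exponent.

\begin{cor}\label{cor:main}
Let $m_n=\alpha^\star\log n-\frac{\log\log n}{2\log\alpha^\star}$. Then $\E(H_n-m_n)^2=O(1)$. For fixed $0<\alpha<\alpha^\star$,
\[
\p{H_n<\alpha\log n}=\exp\bigl(-n^{\psi(\alpha)+o(1)}\bigr),\qquad
\psi(\alpha)=\begin{cases}1-\alpha/(2\beta),&\alpha\le\beta,\\ 1+\alpha-\alpha\log\alpha,&\alpha\ge\beta.\end{cases}
\]
\end{cor}

Long geodesics come in overlapping clusters. To count clusters, call a geodesic with $k$ edges a \emph{leader} if it is lighter than every other such geodesic with which it shares a vertex. Let $\lambda=\lambda_{n,k}\le\mu$ be the expected number of leaders. Our second theorem shows where the Poisson approximation $e^{-\lambda}$ breaks down.

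\begin{thm}\label{thm:poisson}
Let $300\log^*n\le k=O(\log n)$. Then
\[
\frac{-\log\p{H_n<k}}{\lambda}\longrightarrow
\begin{cases}1&\text{if }\mu/\sqrt n\to0,\\0&\text{if }\mu/\sqrt n\to\infty.\end{cases}
\]
\end{thm}

Informally, $\kappa$ arises as follows. With probability $e^{-O(M)}$, there are $M$ vertices within distance $1$ of a given vertex. Such a hub brings typical distances down to $t=2\log(n/M)$, which is a gain if $M\gg\sqrt n$. Only the roughly $nt^k/k!$ paths with $k$ edges and weight at most $t$ then remain to be excluded. The two costs balance when $M$ has order $\kappa$. A comparable change of regime is known for the probability that a random graph is triangle-free \cite{jlr}.

The event $\{H_n<k\}$ is not monotone, and being a geodesic is not a local property, so the usual correlation inequalities do not apply directly. The main step is to show that nothing cheaper than a hub can shortcut many paths (Section~\ref{sec:upper}). The matching constructions are in Sections~\ref{sec:hub} and~\ref{sec:del}.

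Several ideas are borrowed. Local optima and paths with evenly spread weights come from \cite{abl}. We differentiate a generating function as in Janson \cite{jan90}, and compare probabilities by adding and removing clusters in the spirit of \cite{sw}. The centres in Lemma~\ref{lem:short} are inspired by the landmarks of Thorup and Zwick \cite{tz}.

Throughout, $L=\log n$, $k=k(n)$, and $n$ is large. The constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to constant factors.

\section{Useful lemmas and the far upper tail}

We replace $K_n$ by a multigraph $G$ in which, independently for each pair of vertices, the weights of the parallel edges form a Poisson process of rate $1/n$ on $(0,\infty)$. The lightest is exponential with mean $n$, so the geodesics have the same law as before. Paths are self-avoiding, a $k$-path has $k$ edges, and two paths \emph{meet} if they share a vertex. Note that $H_n<k$ exactly when there is no $k$-geodesic. We write $d$ for weighted distance in $G$, and $B(S,r)$ for the set of vertices within distance $r$ of $S$.

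Let $\nu$ be the measure on weighted $k$-paths $P=(v_0,\dots,v_k)$ that gives each sequence of distinct vertices the density $\frac12n^{-k}$ on its weights. We write $s_j$ for the weight of the first $j$ edges of $P$. The Mecke formula \cite[Theorem 4.4]{lp} computes the expected sum over distinct points of a Poisson process by adding those points to the process and integrating against the intensity. In particular, for $f\ge0$ invariant under reversal of $P$,
\[
\E\sum_{P\subseteq G}f(P,G)=\int\nu(dP)\,\E f(P,G+P).
\]
When a path has been added, $d$ and $B$ still refer to $G$.

Number the vertices by increasing distance $0=D_1<\dots<D_n$ from vertex $1$. Let $T$ be the tree of geodesics from $1$, and $T_i$ its restriction to the first $i$ vertices. We use three standard consequences of exploring $G$ in this order.
\begin{itemize}
\item The increments $D_{i+1}-D_i$ are independent exponentials of rate $i(n-i)/n$.
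\item Independently of $D$ and of one another, the vertices $i\ge2$ choose uniform parents in $\{1,\dots,i-1\}$. This gives (\ref{eq:mu}).
\item Given $(T,D)$, the non-tree edges between $i$ and $j$ form independent Poisson processes of rate $1/n$ on $(|D_i-D_j|,\infty)$.
\end{itemize}

\begin{lem}\label{lem:heavy}
We have $\E e^{D_i/2}\le C\sqrt{in/(n-i+1)}\le Ci$. If $3L\le k=O(L)$ and $x\ge0$, the expected number of $k$-geodesics heavier than $L+x$ is $O(\mu e^{-x/2})$.
\end{lem}

\begin{proof}
With $b_j=1/j+1/(n-j)\le3/2$, we have $\E e^{D_i/2}=\prod_{j<i}(1-b_j/2)^{-1}\le\exp\sum_{j<i}(b_j/2+b_j^2)$. This gives the first claim. Independently of $D_i$, vertex $i\ge2$ has depth $k$ with probability at most
\[
\frac{(1+\log i)^{k-1}}{(i-1)(k-1)!}\le\frac{2(1+L)^{k-1}}{n(k-1)!}=O(\mu/n^2).
\]
By the first claim, $\sum_i\p{D_i>L+x}\le Cne^{-x/2}$. Now sum over the $n$ possible roots.
\end{proof}

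The next lemma bounds the cost of deleting points. Let $\Pi$ be a Poisson process with diffuse intensity $\sigma$. We measure families of nonempty finite sets by $\hat\sigma=\sum_{j\ge1}\sigma^{\otimes j}/j!$. Thus $\hat\sigma(\mathcal R)$ is the expected number of members of $\mathcal R$ contained in $\Pi$.

\begin{lem}\label{lem:del}
(a) Let $\mathcal R(\cdot)$ measurably assign a family to each configuration, and let $I=\hat\sigma(\mathcal R(\cdot))$. Suppose that $\Pi'$ is obtained from $\Pi$ by deleting finitely many disjoint members of $\mathcal R(\Pi')$. Then, for every event $\mathcal E$,
\[
\p{\Pi\in\mathcal E}\ge\E\bigl[e^{-I(\Pi')}\I{\Pi'\in\mathcal E}\bigr].
\]
(b) If $\mathcal R$ is fixed and $\mathcal E$ is preserved by deleting points, then
\[
\p{\Pi\in\mathcal E\text{ and $\Pi$ contains no member of }\mathcal R}\ge e^{-\hat\sigma(\mathcal R)}\p{\Pi\in\mathcal E}.
\]
\end{lem}

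\begin{proof}
For (a), bound the random variable on the right by a sum over all possible collections of deleted sets. By the Mecke formula, collections of $r$ sets contribute at most $\E[e^{-I(\Pi)}\I{\Pi\in\mathcal E}I(\Pi)^r/r!]$. Sum over $r\ge0$. For (b), we may assume $\hat\sigma(\mathcal R)<\infty$. Delete a maximal disjoint collection of members of $\mathcal R$, and apply (a).
\end{proof}

Call $P$ \emph{$x$-legal} if, for every $j$, its first $j$ edges and its last $j$ edges each weigh at most $j/3+x$. A \emph{rival} of $P$ is a $k$-path of $G+P$, lighter than $P$, that consists of a segment $(v_a,\dots,v_b)$ of $P$ with $a<b$ and two possibly trivial \emph{arms} in $G$. It \emph{omits} $a+k-b\ge1$ edges of $P$.

\begin{lem}\label{lem:rival}
If $P$ is $x$-legal, the expected number of rivals omitting $i$ edges is at most $(i+1)^2e^{6x}(e/3)^i$.
\end{lem}

\begin{proof}
There are at most $(i+1)^2$ choices for the segment and the lengths of the arms. Together the arms have $i$ edges and weight at most $i/3+2x$. Each choice therefore contributes at most $(i/3+2x)^i/i!\le e^{6x}(e/3)^i$.
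\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\ge100L$]
By (\ref{eq:mu}), $\mu\le ne^{-3k}$, so $\mu\le\kappa$ and $\mu=o(1)$. Since $\p{H_n\ge k}\le\mu$, it suffices to prove $\p{H_n\ge k}\ge c\mu$.

Choose $P$ with law $\mu^{-1}\p{P\text{ is a geodesic of }G+P}\,\nu(dP)$. We claim that, for a large constant $x$, it is $x$-legal with probability at least $1/2$. By the description of $T$, we may take $s_j=D_{a_j+1}$, where $1\le a_1<\dots<a_k<n$ is chosen independently of $D$ with probability proportional to $\prod1/a_j$.

Fix $j$, and put $\xi=j/8+x/4$ and $b=\min\{\lceil e^\xi\rceil,n\}$. Let $R$ count the $a_i$ that are smaller than $b$, so that $s_j\le D_b$ unless $R<j$. If $b=n$, then $R=k\ge j$. Otherwise $\xi\le L$. Let $e_r$ and $e_r'$ be the elementary symmetric functions of $(1/a)_{a<b}$ and $(1/a)_{b\le a<n}$. Then $\p{R=r}$ is proportional to $e_re'_{k-r}$, and
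\[
(r+1)e_{r+1}\ge e_r\log\frac b{r+1},\qquad(k-r)e'_{k-r}\le(1+L)e'_{k-r-1}.
\]
For $r+1\le16\xi$ the logarithm is at least $\xi/2$, and so
\[
\p{R=r}\le\frac{32(1+L)}{84L}\p{R=r+1}\le\tfrac12\p{R=r+1}.
\]
As $j\le8\xi$, we get $\p{R<j}\le2^{1-8\xi}$. With Lemma~\ref{lem:heavy},
\[
\p{s_j>j/3+x}\le2^{1-j-2x}+Ce^{-j/24-x/4}.
\]
Summing over $j$ and using the symmetry under reversal proves the claim.

Two geodesics that share an edge intersect in a single segment. So a geodesic $P$ is the lightest $k$-geodesic of $G+P$ if it has no rival and $G$ has no $k$-path lighter than $P$. For $x$-legal $P$, the expected number of rivals is bounded by Lemma~\ref{lem:rival}. The expected number of those lighter paths is at most $n(k/3+x)^k/k!\le e^{3x}$. By Lemma~\ref{lem:del}(b), the expected number of lightest $k$-geodesics is at least $c\mu$. This expectation equals $\p{H_n\ge k}$.
\end{proof}

\section{Towards the upper bound}\label{sec:upper}

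From now on, $300\log^*n\le k\le KL$ for a fixed $K\ge4$, on which constants may depend. In particular, $k\to\infty$. Define $\tau>0$, $t_0$ and $\Lambda$ by
\[
\tau^k/k!=e^{-\tau/2},\qquad t_0=\min\{\tau,L\},\qquad\Lambda=nt_0^k/k!.
\]
Stirling's formula gives $\tau=k/\beta+(\log k)/(2\beta+1)+O(1)$, so that $ne^{-\tau/2}\asymp\kappa$. With (\ref{eq:hwang}), this yields
\begin{equation}\label{eq:Lambda}
\Lambda\asymp\min\{\mu,\kappa\},\qquad\Lambda\le ne^{-t_0/2}.
\end{equation}

\subsection{Steady paths}

Let $t_0-O(1)\le t\le t_0+\sqrt{t_0}$, so that $3.1\le k/t\le K+1$. Put $\nu_t=\nu\{w(P)\le t\}\sim nt^k/(2\,k!)$. A \emph{random path} is one drawn, independently of $G$, from the normalized restriction of $\nu$ to $\{w(P)\le t\}$. Its vertices are uniform and distinct. Independently of them, $s_1,\dots,s_k$ are the order statistics of $k$ uniform points of $[0,t]$.

Let $\ell=\lfloor t_0/10\rfloor$. A $k$-path is \emph{steady} if every $\ell$ consecutive edges weigh at most $\ell/3$. A \emph{front-runner} is a steady geodesic that is lighter than every other steady geodesic it meets. Front-runners are pairwise vertex-disjoint. Let $\lambda(t)$ be the expected number of front-runners of weight at most $t$.

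We call $P$ \emph{clean} (for $G$) if every nontrivial path in $G$ of weight at most $\ell/3$ that starts on $P$ has fewer than $\ell$ edges and does not end on $P$.

\begin{lem}\label{lem:clean}
If $P$ is clean, every steady path of $G+P$ that meets $P$ consists of a segment of $P$ and two arms in $G$, each with fewer than $\ell$ edges and weight at most $\ell/3$. In particular, it contains the middle edge of $P$.
\end{lem}

\begin{proof}
Cut the path at the vertices of $P$. By steadiness and cleanness, a piece lying in $G$ has fewer than $\ell$ edges. It then weighs at most $\ell/3$, so it has only one end on $P$. Thus only the first and last pieces can lie in $G$. Finally, $\ell\le k/30$.
\end{proof}

\begin{lem}\label{lem:random}
Let $P$ be a random path.
\begin{itemize}
\item[(a)] It is $x$-legal with probability at least $1-Ce^{-cx}$. It is steady and clean with probability at least $1-e^{-ck}$.
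\item[(b)] We have $\lambda(t)\ge(c_0-Ce^t/n-o(1))\nu_t$ for a constant $c_0>0$.
\item[(c)] The expected number of leaders of weight at most $t$ differs from $\lambda(t)$ by at most $e^{-ck}\nu_t$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Any $j$ consecutive edges have the same total weight in law as $s_j$. As $k/t\ge3.1$, Chernoff's bound for the binomial gives $\p{s_j>j/3+x}\le e^{-c(j+x)}$. This deals with legality and steadiness. Counting paths gives $\p{d(u,v)\le s}\le e^s/n$ for $u\ne v$. Hence $P$ is unclean with probability at most $(k+1)(e/3)^\ell+(k+1)^2e^{\ell/3}/n$.

(b) By (a) and Lemmas~\ref{lem:del}(b) and~\ref{lem:rival}, $P$ has no rival with probability at least some $c_0>0$. If $P$ is not a geodesic of $G+P$, then $d(v_a,v_b)<s_b-s_a$ for some $a<b$. This has probability at most
\[
\frac1n\sum_{a<b}\E e^{s_b-s_a}\le\frac{e^t}n\Bigl(\frac kt+\frac{k^2}{t^2}\Bigr).
\]
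By Lemma~\ref{lem:clean}, a steady clean geodesic with no rival is a front-runner.

(c) A steady leader is a front-runner. A front-runner that is not a leader meets a lighter unsteady $k$-path, and each such path meets at most $k+1$ front-runners. Now use (a).
\end{proof}

\subsection{Shortcuts through a small set}

Given $t$ and $m$, call $G$ \emph{tame} if the following hold.
\begin{itemize}
\item[(T1)] $|B(S,r)|\le11e^r(t|S|+m)$ for all vertex sets $S$ and all $r\ge0$.
\item[(T2)] For every $S$, at most $6(t|S|+m)$ edges of weight at most $2t$ have an end in $S$.
\item[(T3)] Some set $S_0$ of at most $22tm$ vertices meets every path with weight at most $2t$ and at least $20t$ edges.
\end{itemize}

\begin{lem}\label{lem:tame}
If $t\to\infty$ and $m\ge\max\{L,ne^{-t}\}$, then $G$ is tame with probability at least $1-e^{-m}$.
\end{lem}

\begin{proof}
By comparison with a Yule process, $|B(S,r)|$ is dominated by a sum of $|S|$ independent geometric variables of mean $e^r$. Each is dominated by $1+e^rE$ with $E$ standard exponential, so $\E\exp(e^{-r}|B(S,r)|/2)\le4^{|S|}$. Hence
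\[
\p{|B(S,r)|\ge4e^r(t|S|+m)}\le(4e^{-2t})^{|S|}e^{-2m}.
\]
The right side sums over $S$ to at most $\exp(4ne^{-2t}-2m)\le e^{-1.9m}$. For (T1) it suffices to consider integers $r\le\lceil L\rceil$. The same right side bounds the probability that (T2) fails for $S$, since the number of edges in question is Poisson with mean at most $2t|S|$.

For (T3), let $h=\lceil20t\rceil$. The expected number of $h$-paths of weight at most $2t$ is $a\le n(2et/h)^h\le me^{-19t}$. The probability that $r=\lceil m\rceil$ of them are vertex-disjoint is at most $a^r/r!\le e^{-2m}$. Otherwise, the vertices of a maximal disjoint family form $S_0$.
\end{proof}

For the rest of this section, $t=t_0+z$ for a fixed real $z$, and $m=\eta ne^{-t/2}$ for a fixed $\eta\in(0,1]$. So $m$ has order at least $\sqrt n$. The next lemma is the key estimate. In it, $G$ is fixed and only $P$ is random.

\begin{lem}\label{lem:short}
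Fix $x\ge0$. Uniformly over tame $G$ and sets $S$ with $|S|\le mt^8$, the following hold with probability at least $1-C\eta e^x-o(1)$. Every vertex of $P$ is at distance more than $t/4$ from $S$. No walk in $G+P$ from $v_0$ to $v_k$ of weight at most $w(P)+x$ visits $S$.
\end{lem}

\begin{proof}
Let $\rho=11\log t$. By (T1), $|B(S,t/2-\rho)|\le22n/t^2$, and every ball of radius $t/4$ has at most $22ne^{-t/4}$ vertices. Since $k=O(t)$, with probability $1-o(1)$,
\begin{equation}\label{eq:far}
d(v_a,S)>t/2-\rho>t/4\quad\text{and}\quad d(v_a,v_b)>t/4\qquad\text{for all }a\ne b.
\end{equation}

For each integer $r\ge0$, greedily choose balls of radius $r$, for as long as some ball covers more than $nt/m$ new vertices. Let $U_r$ be their union. At most $m/t$ centres are chosen, so (T1) gives
\[
|U_r|\le22me^r,\qquad\text{while}\qquad|B(u,r)\setminus U_r|\le nt/m\quad\text{for every vertex }u.
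\]
Put $r_a=\lceil|s_a-t/2|+x\rceil$. The probability that $v_a\in U_{r_a}$ for some $a$ is at most
\[
22\eta e^{x+1}\sum_{a=0}^k\E e^{|s_a-t/2|-t/2}\le22\eta e^{x+1}(1+2k/t).
\]
By (T1) and (T2), at most $mt^{33}$ edges of weight at most $2t$ have an end in $B(S,2\rho)$. Consider the event that, for such an edge $uu'$ and some $a\ne b$,
\begin{equation}\label{eq:bridge}
v_a\in B(u,r_a)\setminus U_{r_a}\quad\text{and}\quad v_b\in B(u',r_b)\setminus U_{r_b}.
\end{equation}
Its probability is $O(k^2\cdot mt^{33}\cdot(t/m)^2)=o(1)$.

Suppose now that (\ref{eq:far}) holds, that $v_a\notin U_{r_a}$ for all $a$, and that a walk as in the statement visits $y\in S$. It suffices to deduce (\ref{eq:bridge}). Let $\gamma$ be the part of the walk from the last vertex $v_a$ of $P$ before this visit to the first vertex $v_b$ of $P$ after it. Then $\gamma$ lies in $G$, and $w(\gamma)>t-2\rho$. The rest of the walk weighs at most $x+2\rho<t/4$. By (\ref{eq:far}), it can pass between distinct vertices of $P$ only along $P$, so it weighs at least $s_a+s_k-s_b$. Therefore
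\[
t-2\rho<w(\gamma)\le s_b-s_a+x\le r_a+r_b,
\]
and in particular $a\ne b$.

Let $uu'$ be the edge of $\gamma$ on which the accumulated weight first exceeds $r_a$. The part of $\gamma$ up to $u$ weighs at most $r_a$, and the part from $u'$ onwards weighs at most $r_b$. One of these parts contains $y$. Since $r_a,r_b\le t/2+x+1$, (\ref{eq:far}) places $y$ within distance $\rho+x+1\le2\rho$ of $u$ or $u'$. This gives (\ref{eq:bridge}).
\end{proof}

Call a property of pairs $(P,G)$ \emph{$x$-certified} if, whenever it holds, there are at most $x$ paths in $G+P$ such that:
\begin{itemize}
\item the property holds for $(P,G')$ whenever $G'$ contains the edges of $G$ on these paths;
\item each path either lies in $G$, starts on $P$ and weighs at most $t/4$, or is part of a walk in $G+P$ from $v_0$ to $v_k$ of weight at most $w(P)+x$.
\end{itemize}
We call these paths a \emph{certificate}.

\begin{lem}\label{lem:conc}
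For all $x,\epsilon>0$ there is $\eta>0$ such that the following holds for large $n$. If $F(G)$ is the conditional probability, given $G$, of an $x$-certified property, then
\[
\p{|F(G)-\E F(G)|>7\epsilon}\le2e^{-m}.
\]
\end{lem}

\begin{proof}
Choose $\eta$ so that Lemma~\ref{lem:short} fails with probability at most $\epsilon$. Let $G$ be tame, and fix a certificate for each $P$ that has the property. Discard those $P$ whose certificate meets $S_0$. By Lemma~\ref{lem:short}, they have probability at most $\epsilon$. A path of $G+P$ has at most $k+1$ maximal subpaths in $G$. So each remaining certificate uses at most $20tx(k+1)\le t^3$ edges of $G$.

For a pair $e$ of vertices, let $f_e$ be the probability that $P$ remains and its certificate uses an edge of $G$ joining that pair. Then $\sum f_e\le t^3$. The pairs with $f_e>1/(mt^4)$ cover a set $S$ of at most $2mt^7$ vertices. Discard also those $P$ whose certificate meets $S$, again losing at most $\epsilon$, and recompute $f$. Now $\sum f_e^2\le1/(mt)$.

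If $F(G')\le F(G)-3\epsilon$, the remaining $P$ whose certificate is missing from $G'+P$ have probability at least $\epsilon$. Hence the sum of $f_e$ over the pairs on which $G$ and $G'$ differ is at least $\epsilon\ge\epsilon\sqrt{mt}\,\|f\|_2$.

Talagrand's inequality \cite[Theorem 4.1.1]{tal} states that two events $\mathcal A,\mathcal A'$ in a product space satisfy $\p{\mathcal A}\p{\mathcal A'}\le e^{-s^2/4}$, provided that each $\omega\in\mathcal A$ has a nonnegative unit vector $f$ with $\sum_{e:\omega_e\ne\omega'_e}f_e\ge s$ for all $\omega'\in\mathcal A'$. With pairs of vertices as coordinates, it gives, for every $a$,
\[
\p{F\ge a,\ G\text{ is tame}}\,\p{F\le a-3\epsilon}\le e^{-\epsilon^2mt/4}.
\]
Take first $a$ and then $a-3\epsilon$ to be a median of $F$. By Lemma~\ref{lem:tame}, $F$ is within $3\epsilon$ of this median with probability at least $1-2e^{-m}$. As $0\le F\le1$, the lemma follows.
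\end{proof}

\subsection{Planting a geodesic}

\begin{prop}\label{prop:plant}
For fixed $z\in\mathbb R$ and $\epsilon>0$ there is $\eta'>0$ such that, with $t=t_0+z$,
\[
-\log\p{H_n<k}\ge(1-o(1))\min\{\lambda(t)-2\epsilon\nu_t,\ \eta'ne^{-t/2}\}.
\]
\end{prop}

\begin{proof}
Let $q$ be a large fixed integer. Let $Y$ count the steady rivals of $P$ whose arms have total weight at most $q$. Let $Z\le Y$ count those among them that are not geodesics of $G+P$. Let $\mathcal B$ be the event that $P$ is unclean, or is not a geodesic, or has a steady rival with arms of total weight more than $q$, or has $Y>q$. Let $F(G)$ be the conditional probability that $P$ is steady, $\mathcal B$ fails, and $Y=Z$.

By Lemma~\ref{lem:clean}, this last event makes $P$ a clean front-runner. Conversely, a clean front-runner satisfies it unless it has more than $q$ rivals, or a rival with arms heavier than $q$. For $x$-legal $P$, the arms of a rival omitting $i$ edges weigh at most $i/3+2x$. So Lemmas~\ref{lem:rival} and~\ref{lem:random}(a) let us choose $q$ with $\nu_t\E F\ge\lambda(t)-\epsilon\nu_t$.

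We have the identity
\[
\I{\mathcal B\text{ fails},\ Y=Z}=\sum_{j=0}^q\Bigl(\I{Z\ge j}-\I{Z\ge j,\text{ and }\mathcal B\text{ holds or }Y>j}\Bigr).
\]
Each event on the right, intersected with $\{P\text{ is steady}\}$, is $(5q+2)$-certified. Indeed, uncleanness is certified by one path of weight at most $\ell/3$. A rival is certified by its arms. These weigh at most $q$ if the rival is counted by $Y$, and at most $\ell/3$ each if it is steady and $P$ is clean. That $P$, or a rival counted by $Y$, is not a geodesic is certified by a lighter path. Using the arms and the omitted edges, this path extends to a walk from $v_0$ to $v_k$ of weight at most $w(P)+2q$.

Lemma~\ref{lem:conc} therefore gives $\eta'>0$ such that $\nu_tF(G)\ge\lambda(t)-2\epsilon\nu_t$, except with probability at most $b=\exp(-2\eta'ne^{-t/2})$. Let $a$ be the minimum in the statement, which we may assume is positive.

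Let $N(G)$ be the largest number of vertex-disjoint steady geodesics in $G$. There are at most $N(G)$ front-runners. If $P$ is clean, then $N(G+P)\le N(G)+1$. For, by Lemma~\ref{lem:clean}, at most one member of a disjoint family meets $P$, and the others are geodesics of $G$. Put $\phi(\theta)=\E\theta^{N(G)}$. For $0<\theta\le1$, the Mecke formula gives
\[
\phi'(\theta)\ge\E\sum_{P\text{ a front-runner}}\theta^{N(G)-1}\ge\nu_t\,\E\bigl[F(G)\theta^{N(G)}\bigr]\ge a(\phi(\theta)-b).
\]
Integrating from $0$ to $1$, we obtain
\[
\p{H_n<k}\le\phi(0)\le b+(1-b)e^{-a}\le\exp(-a+abe^a).
\]
Since $be^a\to0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\le100L$, upper bound]
By Lemma~\ref{lem:random}(b), there is a constant $z<0$ for which $\lambda(t)\ge c_0\nu_t/2$. Apply Proposition~\ref{prop:plant} with $\epsilon=c_0/8$. The result follows from $\nu_t\asymp\Lambda$ and (\ref{eq:Lambda}).
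\end{proof}

\section{Building a hub}\label{sec:hub}

\begin{prop}\label{prop:hub}
If $\tau\le L$, then $\p{H_n<k}\ge e^{-C\Lambda}$.
\end{prop}

In this section $\Lambda=ne^{-\tau/2}\ge\sqrt n$. Put $M=\lceil\Lambda\rceil$ and $J=\lceil M/k\rceil$, and let $X$ be the vertex set of $T_J$. Let $\mathcal H$ be the event that $D_M\le1$ and $T_J$ has height at most $k/100$.

\begin{lem}\label{lem:hubcost}
We have $\p{\mathcal H}\ge e^{-CM}$.
\end{lem}

\begin{proof}
Comparison with a Yule process of rate $1/2$ gives $\p{D_M\le1}\ge(1-e^{-1/2})^M$.

For the height, let $a_{-1}=1$, $a_0=100$, and $a_{i+1}=\exp\sqrt{a_i}$ for $i\ge0$. Require each vertex $v\ge2$ with $J/a_i<v\le J/a_{i-1}$ to choose a parent numbered at most $\max\{1,J/a_i\}$. It does so with probability at least $1/(2a_i)$. So all the requirements hold with probability at least $\exp(-J\sum_{i\ge0}\log(2a_i)/a_{i-1})\ge e^{-CJ}$. Since $a_{i+2}\ge e^{a_i}$, the height of $T_J$ is then at most $2\log^*n+1\le k/100$.
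\end{proof}

A \emph{spoke} is a path that starts in $X$, otherwise avoids $X$, and weighs at most $D_u+3$, where $u$ is its last vertex. Put $r=\lceil0.49k\rceil$. An \emph{obstacle} is any of the following:
\begin{itemize}
\item[(a)] a non-tree edge of weight at most $2$ with both ends in $B(1,2)$;
\item[(b)] a $k$-path avoiding $X$, with ends $u,v$ and weight at most $D_u+D_v$;
\item[(c)] a spoke with $r$ edges, last vertex $u$ and weight at most $D_u+1$.
\end{itemize}
On $\mathcal H$, the absence of obstacles implies $H_n<k$. Indeed, a $k$-geodesic avoiding $X$ is of type (b). If a $k$-geodesic meets $X$, its part between the first and last visits to $X$ weighs at most $2$ and lies in $B(1,2)$. With no obstacle of type (a), this part is a path of $T_J$, and has at most $k/50$ edges. One of the two remaining parts then contains an obstacle of type (c).

Call a vertex \emph{deep} if its path in $T$ to $X$ has at least $r$ edges. Let $g(T,D)$ be the conditional expectation, given $(T,D)$, of the number of obstacles plus twice the number of spokes with $r-1$ edges.

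\begin{lem}\label{lem:obst}
Given $\mathcal H$, with probability at least $1/2$ there are at most $J$ deep vertices and $g(T,D)\le CM$.
\end{lem}

\begin{proof}
We work conditionally on $\mathcal H$. Give a vertex at $j$ tree edges from $X$ the mass $3^j$. Adding vertex $i+1>J$ multiplies the expected total mass by $1+3/i$. As $3\tau\le k$, the expected number of deep vertices is at most
\[
3^{-r}J(n/J)^3\le Jk^33^{-r}e^{k/2}=o(J).
\]
Next, $\E|B(1,2)|\le e^2M$. So with high probability, obstacles of type (a) contribute at most $(Mk)^2/n\le M$ to $g$.

For $i\ge J$, let $A_i=\sum8^{|\pi|}$, summed over the oriented and possibly trivial paths $\pi$ of the forest $T_i-E(T_J)$. Then $A_J=J$ and
\[
\E[A_{i+1}\mid T_i]=A_i+1+16A_i/i\le(1+17/i)A_i.
\]
Hence $\E A_M\le J(M/J)^{17}\le Mk^{16}$, and with high probability $A_M\le Mk^{17}\le n$.

Condition on an exploration up to time $D_M$ for which this holds. Then $G$ consists of $T_M$ and a Poisson process $\Pi$ of edges with intensity at most $1/n$. The mean distance $\bar D$ from vertex $1$ is at most $1+\sum_{i=M}^{n-1}E_i/i$, with independent standard exponentials $E_i$. Therefore
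\begin{equation}\label{eq:Dbar}
\E e^{8\bar D}\le C(n/M)^8\le Ce^{4\tau}.
\end{equation}
Let $\Phi$ be the forest $T_M-E(T_J)$, with all other vertices added as isolated vertices. A path of type (b), or a spoke, consists of paths $\pi_0,\dots,\pi_j$ of $\Phi$ joined by $j$ edges of $\Pi$, with weights $x_1,\dots,x_j$ say. Write $D(\pi)$ for the distance from vertex $1$ to the first vertex of $\pi$.

View a path of type (b) as a metric interval. It has a point $o$ at most $D_u$ from $u$ and at most $D_v$ from $v$ along the path. By the triangle inequality, each of its vertices $y$ is at most $D_y$ from $o$ along the path. Contracting the $\pi_i$, we find a real $\zeta$ with
\[
|x_1+\dots+x_i-\zeta|\le D(\pi_i)\qquad(0\le i\le j).
\]
Removing the $j$ edges only increases distances. So in the Mecke formula we may use the distances before these edges are added. Letting $\zeta$ vary by up to $1$, we see that the admissible $(x_i)$ have volume at most that of
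\[
\{z_0<\dots<z_j:\ |z_i|\le D(\pi_i)+1\text{ for all }i\}.
\]
Insert the factor $8^{j-k}\prod8^{|\pi_i|}$, which equals $1$, and sum freely over the $\pi_i$. We have
\[
\frac1n\sum_\pi2(D(\pi)+1)8^{|\pi|}\le2\bar D+2+\frac{4A_M}n\le V:=\max\{2\bar D+6,\tau\}.
\]
By symmetry in the $z_i$, the expected number of obstacles of type (b) is at most
\[
n\,\E\sum_{j\le k}8^{j-k}\frac{V^{j+1}}{(j+1)!}\le2n\,\E\frac{V^{k+1}}{(k+1)!}\le\frac{2n\tau^{k+1}}{(k+1)!}\,\E e^{4(V-\tau)}\le CM.
\]
Here we used $k+1\le4\tau$ and (\ref{eq:Dbar}).

Along a spoke, the weight up to any vertex $y$ is at most $D_y+3$, so $x_1+\dots+x_i\le D(\pi_i)+3$. The choices of $\pi_0$ contribute at most $A_M$. The same computation bounds the expected number of spokes with exactly $h\ge0.48k$ edges by
\[
A_M\,\E\sum_{j\le h}8^{j-h}\frac{(\bar D+7)^j}{j!}\le A_M3^{-h}\,\E e^{3\bar D+21}\le CMk^{17}3^{-0.48k}e^{k/2}=o(M).
\]
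Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hub}]
Let $(T,D)$ be as in Lemma~\ref{lem:obst}. Form $T^*$ by giving each deep vertex a new parent in $X$, and keep $D$. Then $T^*$ has no deep vertex, so no obstacle lies entirely in $T^*$.

We claim that, given $(T^*,D)$, the expected number of obstacles is at most $g(T,D)$. The law of the non-tree edges depends only on $D$. So we need only consider obstacles that use a new tree edge. These are of type (c), and begin with an edge from $X$ to a formerly deep vertex $y$. As $y$ is a leaf of $T^*$, there follow a non-tree edge $yy'$ and a path $\gamma$ with $r-2$ edges.

Define the \emph{excess} of a path from $u$ to $v$ as its weight minus $D_v-D_u$. Excess is nonnegative and additive, so $yy'$ and $\gamma$ each have excess at most $2$. For a given $\gamma$, the possible edges $yy'$ thus have total intensity at most $2J/n$. On the other hand, the non-tree edges from $X$ to $y'$ with excess at most $1$ have total intensity $J/n$. Each of them extends $\gamma$ to a spoke with $r-1$ edges. This proves the claim.

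Given $D$, all recursive trees are equally likely. There are at most $(en/J)^J$ possible sets of deep vertices. For a fixed set of size $j\le J$, forgetting its parents is at most $n^j$-to-one, and there are $J^j$ ways to choose new parents. So passing from the pairs $(T,D)$ to the pairs $(T^*,D)$ loses at most a factor $(en^2/J^2)^J\le e^{CJk}\le e^{CM}$ in probability. By Lemmas~\ref{lem:hubcost} and~\ref{lem:obst}, the pairs $(T^*,D)$ have total probability at least $e^{-CM}$, and they satisfy $\mathcal H$. Given any of them, Lemma~\ref{lem:del}(b) shows that there is no obstacle with probability at least $e^{-CM}$.
\end{proof}

\section{Dealing with the Poisson range}\label{sec:del}

\begin{prop}\label{prop:del}
If $\tau>L$, then $-\log\p{H_n<k}\le\lambda+o(\mu)$.
\end{prop}

Here $\mu\asymp\Lambda\le\sqrt n$ and $k\ge3.1L$. The lightest $k$-geodesic is a leader, so $\p{H_n\ge k}\le\lambda$. This settles the case $\mu\to0$. By passing to subsequences, we may assume that $\mu$ is bounded away from zero.

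We destroy almost all clusters by deleting edges. Deletion can create geodesics, so we allow only a sparse random set of edges to be deleted. The few long geodesics that remain are then bypassed.

\subsection{Regular paths}

Put $t_1=L+\sqrt L$, and call a $k$-path \emph{light} if it weighs at most $t_1$. Then $\nu_{t_1}=\mu n^{o(1)}$. Let $S$ be the set of vertices on light paths of $G$. Colour each edge red with probability $p=10(\log L)/\ell$ and blue otherwise, independently. Added paths are coloured in the same way. The subscripts $\mathrm r$ and $\mathrm b$ denote red and blue parts.

A path $Q=(v_0,\dots,v_k)$ is \emph{regular} for $G$ if it is light, steady and clean, and
\begin{equation}\label{eq:reg}
d(v_a,y)>\ell\quad\text{and}\quad d(v_a,y)+d(y,v_b)>1.1L\qquad\text{for all }y\in S\text{ and }a\ne b.
\end{equation}
It is \emph{exceptional} if it is not regular but is a geodesic of $G_{\mathrm b}+Q$. For a path $Q$ of $G$ itself, these words refer to $G-Q$.

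\begin{lem}\label{lem:exc}
We have $\int\nu(dQ)\,\p{Q\text{ is exceptional}}=O(\mu L^{-9})$.
\end{lem}

\begin{proof}
Multiplying all weights by $1-p$ turns $G_{\mathrm b}$ into a copy of $G$. So paths heavier than $t_1$ contribute $(1-p)^{-k}$ times the expected number of $k$-geodesics heavier than $(1-p)t_1$. By Lemma~\ref{lem:heavy}, this is at most $L^{O(1)}\mu e^{-\sqrt L/4}$.

It remains to show that a random light path is not regular with probability $O(n^{-c})$. By Lemma~\ref{lem:random}(a), only (\ref{eq:reg}) needs attention. Lemma~\ref{lem:tame} with $t=m=L$ shows that, with probability at least $1-1/n$, all balls satisfy $|B(y,s)|\le22Le^s$. In that case a given $y$ violates (\ref{eq:reg}) with probability $O(kLe^\ell/n+k^2L^3n^{1.1}/n^2)\le n^{-0.9+o(1)}$. Finally, $\E|S|\le(k+1)\nu_{t_1}\le n^{1/2+o(1)}$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $Q$ be regular for $G$, and obtain $\tilde G$ from $G$ by deleting some edges of light paths. The family of light steady geodesics of $\tilde G+Q$ that meet $Q$ does not depend on $\tilde G$. Its lightest member, if there is one, is a front-runner of $\tilde G+Q$.
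\end{lem}

\begin{proof}
Let $P$ be a light steady path of $G+Q$ that meets $Q$. By Lemma~\ref{lem:clean}, its vertices are within distance $\ell/3$ of $Q$, so it avoids $S$. For the first claim, it suffices to show that the geodesic $\gamma$ of $G+Q$ between its ends also avoids $S$.

Suppose that $y\in S$ lies on $\gamma$. Follow $\gamma$ from $y$ in both directions, until reaching $Q$ or an end of $\gamma$. This gives a path in $G$ whose ends are within distance $\ell/3$ of some $v_a$ and $v_b$. Thus $d(v_a,y)+d(y,v_b)\le t_1+2\ell/3\le1.1L$, which forces $a=b$. Being a geodesic, the path then weighs at most $2\ell/3$. So $d(v_a,y)\le\ell$, contrary to (\ref{eq:reg}).

For the second claim, a light path that does not meet $Q$ has all its vertices in $S$. It therefore meets no member of the family.
\end{proof}

\subsection{Deleting and bypassing}

Call a $k$-path \emph{well coloured} if every $\ell$ consecutive edges include a red one. A given path fails this with probability at most $k(1-p)^\ell=O(L^{-9})$. For each regular geodesic $Q$ of $G$, let $P(Q)$ be the lightest steady geodesic that meets $Q$. Let $\mathcal D(G)$ be the set of those $P(Q)$ that are well coloured. By Lemma~\ref{lem:stable} they are front-runners, and hence vertex-disjoint. Let $G'$ be $G$ without their red edges.

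For a coloured multigraph $W$, let $\mathcal R(W)$ consist of the nonempty sets $R$ of red edges such that $W+R$ has a front-runner whose red part is $R$. Put $I(W)=\hat\sigma(\mathcal R(W))$.

\begin{lem}\label{lem:after}
The red part of each member of $\mathcal D(G)$ belongs to $\mathcal R(G')$. Moreover, $\E I(G')\le\lambda+o(\mu)$, and the expected number of $k$-geodesics of $G'$ is $O(\mu L^{-9})$.
\end{lem}

\begin{proof}
Let $P=P(Q)\in\mathcal D(G)$. No other member of $\mathcal D(G)$ meets $Q$, since it would share the middle edge of $Q$ with $P$. So Lemma~\ref{lem:stable}, applied to $G-Q$, shows that $P$ is a front-runner of $G'+P_{\mathrm r}$. This is the first claim.

For the other two, we use the following consequence of Lemma~\ref{lem:clean}:
\begin{equation}\label{eq:red}
\text{a well coloured steady path that meets a clean path $Q$ contains a red edge of $Q$.}
\end{equation}
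The Mecke formula, applied to the blue edges, gives
\[
\E I(G')\le\int\nu(dQ)\,\p{Q\text{ is a front-runner of }(G+Q_{\mathrm b})'+Q_{\mathrm r}}.
\]
Such a $Q$ is a geodesic of $G_{\mathrm b}+Q$, so it is exceptional or regular. Suppose it is regular. By (\ref{eq:red}), no member of $\mathcal D(G+Q_{\mathrm b})$ meets $Q$, so all members are light paths of $G$. By Lemma~\ref{lem:stable}, $Q$ is a front-runner of $G+Q$. Lemmas~\ref{lem:exc} and~\ref{lem:random}(c) now give $\E I(G')\le\lambda(t_1)+o(\mu)\le\lambda+o(\mu)$.

Likewise, a $k$-geodesic $Q$ of $G'$ is an exceptional or a regular path of $G$. Suppose it is regular. It has survived, so by (\ref{eq:red}) it meets no member of $\mathcal D(G)$. By Lemma~\ref{lem:stable} it is a geodesic of $G$, and $P(Q)$ cannot be well coloured. Since $P(Q)$ is determined by the uncoloured graph, the expected number of such $Q$ is $O(\mu L^{-9})$.
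\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:del}]
Put $\delta=n^{-30}$, and let $\mathcal E$ be the set of multigraphs in which:
\begin{itemize}
\item[(i)] at most $\mu/L^2$ geodesics have $k$ edges;
\item[(ii)] no geodesic has $2k-1$ edges;
\item[(iii)] all distances are at most $4L$;
\item[(iv)] any two possibly trivial paths of weight at most $5L$ with different edge sets differ in weight by at least $\delta$.
\end{itemize}

We first check that $\p{G'\in\mathcal E}\to1$. Condition (i) follows from Lemma~\ref{lem:after}. For (ii), the rescaling in Lemma~\ref{lem:exc} bounds the expected number of such geodesics by $(1-p)^{-2k}\mu_{n,2k-1}$, which is $o(1)$ by (\ref{eq:mu}). Condition (iii) holds already in $G_{\mathrm b}$, by Janson's theorem quoted in the introduction.

Condition (iv) holds even in $G$. With high probability, $G$ has at most $n^7$ paths of weight at most $5L$, since their expected number is at most $ne^{5L}$. A violation gives an edge $e$ and three such paths in $G-e$, of weights $w_1,w_2,w_3$, with $|w(e)+w_1+w_2-w_3|<\delta$. By the Mecke formula, this has probability at most $n^{22}\delta+o(1)=o(1)$.

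Lemmas~\ref{lem:del}(a) and~\ref{lem:after}, with Jensen's inequality conditionally on $G'\in\mathcal E$, now yield
\begin{equation}\label{eq:E}
\p{G\in\mathcal E}\ge e^{-\lambda-o(\mu)}.
\end{equation}

Next we modify a multigraph in $\mathcal E$. For each $k$-geodesic $P$, add an edge between its ends with weight in $(w(P)-\delta/n,w(P))$. We claim that the result has no $k$-geodesic. Take any geodesic $\gamma$ of the result, and expand its new edges into the paths that they bypass. This gives a walk whose weight exceeds the old distance by less than $\delta$. By (iii) and (iv), its loop-erasure is the old geodesic, and no edge is erased. By (ii), the old geodesic has at most $2k-2$ edges. If it has at least $k$, it is no longer a geodesic, so $\gamma$ uses a new edge, which saves $k-1$ edges. In either case $|\gamma|<k$.

Let $\mathcal E_j$ be the part of $\mathcal E$ with exactly $j$ geodesics of $k$ edges. There, the admissible sets of new edges have measure $(\delta/n^2)^j$. Each new edge is the lightest between its ends, so a given multigraph arises in at most $n^{2j}$ ways. By the Mecke formula, $\p{G\in\mathcal E_j}\le n^{34j}\p{H_n<k}$. Summing over $j\le\mu/L^2$ gives $\p{G\in\mathcal E}\le e^{o(\mu)}\p{H_n<k}$. Together with (\ref{eq:E}), this proves the proposition.
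\end{proof}

We can now finish the proofs of the results in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\le100L$, lower bound]
If $\tau\le L$, use Proposition~\ref{prop:hub}. If $\tau>L$, use Proposition~\ref{prop:del} and $\lambda\le\mu\asymp\Lambda$. Conclude by (\ref{eq:Lambda}). With $K=100$, none of the constants in either bound depends on the sequence $k(n)$, so the bounds are uniform in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Note that $\mu/\sqrt n\asymp e^{(L-\tau)/2}(L/\tau)^k$.

If $\mu/\sqrt n\to0$, then $\tau>L$, and $\lambda\asymp\mu$ by Lemma~\ref{lem:random}. By Proposition~\ref{prop:del}, the ratio in the theorem is at most $1+o(1)$. For fixed $z>0$, Lemmas~\ref{lem:heavy} and~\ref{lem:random}(c) give $\lambda(L+z)\ge\lambda-C\mu e^{-z/2}-o(\mu)$. In Proposition~\ref{prop:plant}, the minimum is attained by the first term. Taking $z$ large and then $\epsilon$ small shows that the ratio tends to $1$.

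If $\mu/\sqrt n\to\infty$, then $L-\tau\to\infty$. For each fixed $z>0$, Lemma~\ref{lem:random} gives $\lambda\ge(c_0-o(1))\nu_{\tau+z}\ge c_0e^{3z}\Lambda/3$. Thus $\lambda/\Lambda\to\infty$, and Proposition~\ref{prop:hub} shows that the ratio tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Stirling's formula, $nL^k/k!\asymp1$ when $k=m_n+O(1)$. For $k\ge3L$, this quantity falls by a factor of at least $3$ when $k$ increases by one. Also, $\kappa\ge n^{0.4}$ for $k\le m_n+1$. So (\ref{eq:mu}), Theorem~\ref{thm:main} and monotonicity in $k$ give, for all $x\ge0$,
\[
\p{H_n\ge m_n+x}\le C3^{-x},\qquad\p{H_n<m_n-x}\le e^{-c3^x}+e^{-cn^{0.4}}.
\]
This proves the first claim. For $k=\lceil\alpha L\rceil$, we have $\mu=n^{1+\alpha-\alpha\log\alpha+o(1)}$ and $\kappa=n^{1-\alpha/(2\beta)+o(1)}$. The first exponent is the smaller exactly when $\alpha>\beta$.
\end{proof}

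\section{Conclusion}\label{sec:concl}

Long geodesics can be avoided by removing their clusters one at a time, or by first shortening typical distances with a hub. Theorem~\ref{thm:main} shows that the better of these two strategies is optimal up to a constant factor in the exponent. They change places at probabilities $e^{-\Theta(\sqrt n)}$.

A restriction of order $\log^*n$ on $k$ is necessary. Recursive trees of height at most $h$ have the exponential generating function $y_h$, where $y_0(z)=z$ and $y_h(z)=\int_0^ze^{y_{h-1}}\le ze^{y_{h-1}(z)}$. For fixed $z>1$, this bounds $y_h(z)$ by a tower of height $h+O(1)$. So if $k\le\frac12\log^*n$ and $n$ is large, then $y_k(z)\le n$ and
\[
\p{H_n<k}\le\p{T\text{ has height at most }k}\le n\,y_k(z)z^{-n}\le n^2z^{-n}.
\]
As $z$ is arbitrary, $-n^{-1}\log\p{H_n<k}\to\infty$, whereas $\kappa\le n$.

In the hub range we have found the order of the exponent, but not its constant. We expect that $-\log\p{H_n<k}/\kappa$ converges there, and that the graph conditioned on $H_n<k$ contains a single hub. Neither statement is proved here.

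\end{document}
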